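\documentclass[journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\TV}{\mathsf{TV}}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Oblivious Transfer from Unfair Noisy Channels via Doeblin Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An unfair noisy channel is a binary symmetric channel whose crossover probability an adversary may set anywhere in an interval $[\gamma,\delta]$. Damg{\aa}rd, Kilian, and Salvail showed in 1999 that it is useless for oblivious transfer when $\delta\geq 2\gamma(1-\gamma)$, but protocols have been known for only part of the remaining parameters. In this paper, we show that oblivious transfer is possible whenever $\delta<2\gamma(1-\gamma)$. We also determine the threshold when the two parties have unequal powers, which covers all sender-elastic channels. These results follow from a general criterion: a source that leaks side information to a corrupted party yields passively secure oblivious transfer as soon as it violates a certain Cauchy--Schwarz inequality. Security against active adversaries then follows from the compiler of Damg{\aa}rd, Fehr, Morozov, and Salvail. The main step, stated in terms of the max-Doeblin coefficient, shows that a party who cannot locate a rare error cannot detect it either, which turns side information into an erasure channel. Finally, we prove that a multi-letter form of the criterion is necessary, and we find the exact threshold for erasure leakage, where some sources are useless although they cannot be simulated without noise.
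\end{abstract}

\section{Introduction}

Noise allows two mistrustful parties to compute with unconditional security. The benchmark task is \emph{oblivious transfer} (OT), in which Alice holds two bits and Bob learns the one of his choice, while Alice learns nothing about the choice and Bob learns nothing about the other bit. OT suffices for general secure two-party computation \cite{Kilian88}. It is impossible over a noiseless channel, but Cr\'epeau and Kilian \cite{CK88} obtained it from a binary symmetric channel (BSC). Their protocol assumes that the noise level is known exactly and that a cheater cannot lower it. Damg{\aa}rd, Kilian, and Salvail \cite{DKS99} removed this assumption with the following model.

\begin{definition}[Unfair Noisy Channel]\label{def:unc}
For $0<\gamma\leq\delta<1/2$, a $(\gamma,\delta)$-\emph{unfair noisy channel} (UNC) is a BSC whose crossover probability is chosen from $[\gamma,\delta]$ by the adversary at each use, and is not revealed to the honest parties.
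\end{definition}

If $\delta\geq2\gamma(1-\gamma)$, the parties can imitate the UNC over a noiseless channel by each adding noise of level $\gamma$, so OT is impossible \cite{DKS99}. The remaining UNCs are called \emph{non-trivial}. All of them yield bit commitment \cite{DKS99}, but the known OT protocols \cite{DKS99,DFMS04,Wul09} cover only some of them. To our knowledge, the threshold for OT has remained open. Our objective is to prove that every non-trivial UNC yields OT.

We state our bounds in terms of two quantities that Makur and Singh \cite{MS23} developed as multi-way analogs of total variation (TV) distance.

\begin{definition}[Doeblin and Max-Doeblin Coefficients]
For a channel $W$ with rows $W_1,\dots,W_N$, let
\begin{equation*}
\tau(W)\triangleq\sum_{s}\min_{i}W_i(s),\qquad
\tau_{\max}(W)\triangleq\sum_{s}\max_{i}W_i(s).
\end{equation*}
\end{definition}

The coefficient $\tau(W)$ is the largest probability with which all rows can be coupled to agree \cite[Theorem 2]{MS23}. With this probability, the channel erases its input. The ratio $\tau_{\max}(W)/N$ is the best probability of guessing a uniform input from the output \cite[Theorem 3]{MS23}. A central idea of \cite{MS23} is that erasures compose, so a network of arbitrary channels can be analyzed by percolation.

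Our analysis of a cheater's side information can be phrased in similar terms. Repeating a bit and discarding non-unanimous receptions makes errors rare. If the UNC is non-trivial, a cheater who is shown a suitably long list of such bits, exactly one of which is wrong, cannot tell \emph{where} the error is. This is a bound on a max-Doeblin coefficient. We deduce that the cheater cannot tell \emph{whether} there is an error, which is a bound on a Doeblin coefficient. The parity of the list is therefore a noisy bit whose error is erased from the cheater's view with probability close to one. The rest of the protocol can then be analyzed by tracking erasures.

\subsection{Related Literature on Unfair Noisy Channels}

The first OT protocols for UNCs appeared in \cite{DKS99}, along with reductions that amplify weak forms of OT. Damg{\aa}rd, Fehr, Morozov, and Salvail \cite{DFMS04} repaired the argument for active security and enlarged the feasible region. They also gave a compiler that reduces the problem to passive adversaries with side information. Wullschleger studied amplification when the error itself may leak \cite{Wul07}, and applied it to more general weak channels \cite{Wul09}. For bit commitment, even the capacity of the UNC is known \cite{CDN20}.

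Khurana, Maji, and Sahai \cite{KMS16} introduced \emph{elastic} channels, where only one party can lower the noise, and obtained OT for part of the parameter range. Cascudo, Damg{\aa}rd, Lacerda, and Ranellucci \cite{CDLR16} covered the whole range when that party is the receiver. Without side information, the sources and channels that yield passively secure OT were characterized by Kilian \cite{Kilian00}.

Several ingredients below are borrowed. Repetition with rejection is Maurer's advantage distillation \cite{Maurer93}. Theorem~\ref{thm:needle} is a form of soft covering \cite{Wyner75}, proved by a standard symmetrization. Lemma~\ref{lem:weak} adapts the protocol of \cite{CK88} with Beaver's derandomization \cite{Beaver95}, and Lemma~\ref{lem:amp} uses the three reductions of \cite{DKS99,Wul07}. Our converses follow a pattern from secret key agreement. There, positivity of the key rate has a multi-letter characterization \cite{OW93,GGK20}, and the less noisy order gives stronger impossibility results than degradation \cite{GGK20,PGR26}.

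\subsection{Main Contributions}

\begin{enumerate}
\item We show that a small max-Doeblin coefficient for locating an error forces a large Doeblin coefficient for detecting it (Theorem~\ref{thm:needle}). We use this to distill noisy bits whose errors are almost erased from both parties' views (Proposition~\ref{prop:distill}).
\item We give a single-letter sufficient condition for passively secure OT from an arbitrary finite leaky source (Theorem~\ref{thm:cs}). Its multi-letter form is also necessary (Theorem~\ref{thm:char}).
\item We prove that a $(\gamma,\delta)$-UNC yields OT if and only if $\delta<2\gamma(1-\gamma)$, and extend this to unequal parties (Theorems~\ref{thm:passive} and~\ref{thm:active}). The passive result is proved in full. The active result also uses the compiler of \cite{DFMS04}.
\item We determine the threshold for a BSC with erasure leakage (Theorem~\ref{thm:erasure}). In this model, a source can be useless without being simulable (Proposition~\ref{prop:bound}).
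\end{enumerate}

\subsection{Outline}

Section~\ref{sec:main} states and discusses the results. Section~\ref{sec:ach} constructs the protocol. Section~\ref{sec:conv} proves the converses and derives the thresholds. Section~\ref{sec:conclusion} lists some remaining questions.

\subsection{Notation}

All alphabets are finite, and logarithms are natural unless a base is shown. We write $\oplus$ for addition modulo $2$, $D(\cdot\|\cdot)$ for Kullback--Leibler divergence, and $\|R\|_2\triangleq\E[R^2]^{1/2}$ for a real random variable $R$. For a channel with two rows $P$ and $Q$, we write $\tau(P,Q)$, which equals $1-\|P-Q\|_{\TV}$. For $\{\pm1\}$-valued variables, $R\xrightarrow{\theta}R'$ means that $R'$ is $R$ times an independent sign with mean $\theta$.

We use the following standard facts; see \cite[Section I and Theorem 1]{MS23}.

\begin{lemma}[Erasure Calculus]\label{lem:calculus}
For any channels $W$ and $W'$:
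\begin{enumerate}
\item $\tau(W)\geq1-\eta$ if and only if $W_i=(1-\eta)\mu+\eta R_i$ for all $i$, for some distribution $\mu$ and channel $R$.
\item $\tau(W\otimes W')=\tau(W)\tau(W')$.
\item $\tau$ is concave, and it does not decrease when rows are deleted or the output is post-processed.
\end{enumerate}
\end{lemma}

By part 1, we may realize $W$ by tossing a coin that is independent of the input. With probability $1-\eta$, the output is drawn from $\mu$, and we then say that this use of $W$ is \emph{erased}.

\section{Main Results and Discussion}\label{sec:main}

\subsection{Leaky Sources and Oblivious Transfer}

A \emph{leaky source} is a joint distribution $P_{X,Y,A,B}$. From each independent sample, Alice receives $X$ and Bob receives $Y$. A passively corrupted Alice also sees $A$, and a passively corrupted Bob also sees $B$. At most one party is corrupted, and that party follows the protocol. A protocol uses finitely many samples, private coins, and messages over a noiseless channel. The \emph{view} of a party is everything that it sees when corrupted, including its input.

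\begin{definition}[Passively Secure OT]\label{def:ot}
Alice has bits $m_0,m_1$, and Bob has a bit $c$. A protocol is $\lambda$-\emph{secure} if, for all inputs:
\begin{enumerate}
\item Bob outputs $m_c$ with probability at least $1-\lambda$.
\item Changing $c$ changes the law of Alice's view by at most $\lambda$ in TV distance.
\item Changing $m_{1-c}$ changes the law of Bob's view by at most $\lambda$ in TV distance.
\end{enumerate}
A source \emph{yields OT} if, for every $k$, there is a $2^{-k}$-secure protocol whose cost is polynomial in $k$.
\end{definition}

A \emph{trial} is a protocol without inputs in which either party may publicly abort, and which avoids aborting with positive probability. We always describe a trial by its law conditioned on no abort. Running several independent trials, and aborting if any of them does, is again a trial.

A \emph{noisy pair} is a trial that leaves Alice with a bit $U$ and Bob with a bit $V$, such that the error $E\triangleq U\oplus V$ has $\epsilon\triangleq\P(E=1)\in(0,1)$. Its \emph{leakage channels} $W^{\sA}$ and $W^{\sB}$ map $E$ to the views of Alice and Bob, respectively. We omit from a view any message that is a function of the rest of that view.

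\subsection{Locating and Detecting Errors}

Let $P_0$ and $P_1$ be the laws of the side information about a correct bit and about a wrong bit, with $P_1\ll P_0$. For a list of $N$ bits, define
\begin{equation*}
Q_0\triangleq P_0^{\otimes N},\qquad
Q_i\triangleq P_0^{\otimes(i-1)}\otimes P_1\otimes P_0^{\otimes(N-i)},
\end{equation*}
for $1\leq i\leq N$. Let $\Lambda$ be the channel with rows $Q_1,\dots,Q_N$, and let $\bar Q$ be the average of these rows.

\begin{theorem}[Location Controls Detection]\label{thm:needle}
For every $r>1$,
\begin{align}
1-\tau(\bar Q,Q_0)&\leq\sqrt{\frac{\tau_{\max}(\Lambda)}{N}},\label{eq:needle}\\
\frac{\tau_{\max}(\Lambda)}{N}&\leq\bigg(N^{1-r}\sum_sP_0(s)\Big(\frac{P_1(s)}{P_0(s)}\Big)^r\bigg)^{1/r},\label{eq:renyi}
\end{align}
where the sum is over the support of $P_0$.
\end{theorem}

See Section~\ref{sec:pf-needle} for the proof. In a protocol, $N$ cannot much exceed $1/\epsilon$, since longer lists contain many errors. Comparing this limit with \eqref{eq:renyi} leads to the following condition. Call a noisy pair \emph{concealed} if both of its leakage channels $W$ satisfy
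\begin{equation}\label{eq:concealed}
D(W_1\|W_0)<\log\frac{1-\epsilon}{\epsilon}.
\end{equation}
Equivalently, even when an error has occurred, the cheater's posterior log-odds favor ``no error'' on average.

\begin{proposition}[Distillation]\label{prop:distill}
If a source admits a concealed noisy pair, then for every $\eta\in(0,1/2)$, it admits a noisy pair with $\epsilon\leq\eta$ and $\tau(W^{\sA}),\tau(W^{\sB})\geq1-2\eta$.
\end{proposition}

\begin{proposition}[OT from Erased Errors]\label{prop:ot}
If a source admits a noisy pair as in the conclusion of Proposition~\ref{prop:distill} with $\eta=10^{-3}$, then it yields OT. A $2^{-k}$-secure protocol needs $O(k^{3.6})$ samples and bits of communication.
\end{proposition}

Sections~\ref{sec:pf-distill} and~\ref{sec:pf-ot} contain the proofs. The implied constant depends on the source and can be very large.

\subsection{A Cauchy--Schwarz Criterion}

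Suppose the parties generate $X$ and $Y$ independently from a public variable $Z$. Then $\E[f(X)g(Y)]$ is at most $\|\E[f(X)|Z]\|_2\,\|\E[g(Y)|Z]\|_2$. Our criterion asks for a correlation that is too strong to be explained in this way by what the cheaters know.

\begin{theorem}[Sufficient Condition for OT]\label{thm:cs}
A leaky source yields OT if there are real functions $f$ and $g$ such that
\begin{equation}\label{eq:cs}
\E[f(X)g(Y)]>\big\|\E[f(X)|Y,B]\big\|_2\,\big\|\E[g(Y)|X,A]\big\|_2 .
\end{equation}
\end{theorem}

We prove this in Section~\ref{sec:pf-cs}. As a check, suppose that there is no leakage and that the conditional expectation operator has a singular value $\sigma\in(0,1)$. The corresponding singular functions turn \eqref{eq:cs} into $\sigma>\sigma^2$, in agreement with \cite{Kilian00}.

Given functions $w_{\sA}$ and $w_{\sB}$ with values in $[0,1]$, consider the law of $m$ independent samples, multiplied by $w_{\sA}(X^m)w_{\sB}(Y^m)$ and normalized. Whenever the normalizing constant is positive, we call this leaky source a \emph{reweighted power} of the original one.

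\begin{theorem}[Characterization]\label{thm:char}
For any leaky source, the following are equivalent:
\begin{enumerate}
\item The source yields OT.
\item There is a $\frac1{10}$-secure protocol.
\item Some reweighted power satisfies \eqref{eq:cs} for some $f$ and $g$.
\end{enumerate}
\end{theorem}

The proof appears in Section~\ref{sec:pf-char}. To rule out all reweighted powers at once, we compare channels. Let $W$ and $W'$ have the same input $T$ and outputs $O$ and $O'$. Write $W\succeq W'$ if
\begin{equation*}
\|\E[\phi(T)|O]\|_2\geq\|\E[\phi(T)|O']\|_2
\end{equation*}
for every law of $T$ and every function $\phi$. By Jensen's inequality, this holds if $W'$ is a degraded version of $W$. By \cite[Theorem 1]{MP18}, $\succeq$ is the less noisy order, but we need only the definition above.

\begin{proposition}[Less Noisy Converse]\label{prop:converse}
Let $P_{X,Y}$ have full support. Suppose there is a variable $Z$ such that $X$ and $Y$ are independent given $Z$, and for all $x$ and $y$,
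\begin{equation}\label{eq:ln}
P_{A|X=x,Y}\succeq P_{Z|X=x,Y},\quad P_{B|X,Y=y}\succeq P_{Z|X,Y=y}.
\end{equation}
Then there is no $\frac1{10}$-secure protocol.
\end{proposition}

This is proved in Section~\ref{sec:pf-converse}. We call a source \emph{simulable} if \eqref{eq:ln} holds for some such $Z$ with degradation in place of $\succeq$. If a noiseless protocol imitates the source perfectly, its transcript is such a $Z$.

\subsection{Threshold for Unfair Noisy Channels}

We allow the two parties to have different powers. Fix $0<\gamma_{\sA},\gamma_{\sB}\leq\delta<1/2$, and let
\begin{equation*}
\rho\triangleq1-2\delta,\qquad\alpha\triangleq1-2\gamma_{\sA},\qquad\beta\triangleq1-2\gamma_{\sB}.
\end{equation*}
In the \emph{passive $(\gamma_{\sA},\gamma_{\sB},\delta)$-UNC}, $X$ is uniform on $\{\pm1\}$, and
\begin{equation*}
X\xrightarrow{\rho/\alpha}A\xrightarrow{\alpha}Y,\qquad X\xrightarrow{\beta}B\xrightarrow{\rho/\beta}Y.
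\end{equation*}
Thus the honest parties see a BSC with crossover probability $\delta$, while side information lowers this to $\gamma_{\sA}$ or $\gamma_{\sB}$ for a cheater. For $\gamma_{\sA}=\gamma_{\sB}$, this is the PassiveUNC of \cite{DKS99,DFMS04} with a uniform input.

\begin{theorem}[Passive Threshold]\label{thm:passive}
The passive $(\gamma_{\sA},\gamma_{\sB},\delta)$-UNC yields OT if and only if
\begin{equation}\label{eq:threshold}
\delta<\gamma_{\sA}+\gamma_{\sB}-2\gamma_{\sA}\gamma_{\sB},
\end{equation}
that is, if and only if $\rho>\alpha\beta$.
\end{theorem}

In the \emph{active $(\gamma_{\sA},\gamma_{\sB},\delta)$-UNC}, a corrupted party may deviate arbitrarily from the protocol. At each use, the adversary chooses the crossover probability from $[\gamma_{\sA},\delta]$ if Alice is corrupted, from $[\gamma_{\sB},\delta]$ if Bob is corrupted, and from the intersection of these intervals otherwise. For $\gamma_{\sA}=\gamma_{\sB}$, this is Definition~\ref{def:unc}. Active security is meant as in \cite{DFMS04}, namely statistical, simulation-based security against static corruption. We use the main theorem of that paper without reproving it.

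\begin{lemma}[Compiler \cite{DFMS04}]\label{lem:compiler}
Let the $(\gamma,\delta)$-UNC be non-trivial, with $\gamma<\delta$. Suppose a protocol securely realizes OT from the $(\gamma,\delta)$-PassiveUNC against a passive adversary. Then a protocol of polynomially related complexity securely realizes OT from the $(\gamma,\delta)$-UNC against an active adversary.
\end{lemma}

\begin{theorem}[Active Threshold]\label{thm:active}
Actively secure OT can be realized from the active $(\gamma_{\sA},\gamma_{\sB},\delta)$-UNC if and only if \eqref{eq:threshold} holds, and in that case there is an efficient protocol. In particular, a $(\gamma,\delta)$-UNC gives OT if and only if $\delta<2\gamma(1-\gamma)$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:pf-unc}. They show that OT and bit commitment have the same threshold on UNCs. Moreover, \eqref{eq:threshold} always holds when $\gamma_{\sA}=\delta$ or $\gamma_{\sB}=\delta$, which gives the following.

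\begin{corollary}[Elastic Channels]
For all $0<\gamma<\delta<1/2$, both the sender-elastic channel ($\gamma_{\sA}=\gamma$, $\gamma_{\sB}=\delta$) and the receiver-elastic channel ($\gamma_{\sA}=\delta$, $\gamma_{\sB}=\gamma$) give actively secure OT.
\end{corollary}

The receiver-elastic case is the theorem of \cite{CDLR16}. To our knowledge, the sender-elastic case was known only for the parameters in \cite{KMS16}.

\subsection{Threshold for Erasure Leakage}

The criterion is also sharp for a different kind of leakage. Let $X$ be uniform on $\{\pm1\}$ and $X\xrightarrow{\rho}Y$, with $0<\rho<1$. Independently of $(X,Y)$, let $A$ reveal $Y$ with probability $p$, and let $B$ reveal $X$ with probability $q$. Otherwise, $A$ and $B$ are erasure symbols.

\begin{theorem}[Erasure Threshold]\label{thm:erasure}
This source yields OT if and only if $pq<\rho^2(1-p)(1-q)$.
\end{theorem}

\begin{proposition}[Useless but Not Simulable]\label{prop:bound}
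If this source is simulable, then $p+q\geq4\rho/(1+\rho)^2$. Hence, for
\begin{equation*}
\frac{\rho}{1+\rho}\leq p=q<\frac{2\rho}{(1+\rho)^2},
\end{equation*}
the source is not simulable and does not yield OT.
\end{proposition}

Section~\ref{sec:pf-erasure} has the proofs. Proposition~\ref{prop:bound} is an analog for OT of bound information \cite{PGR26}. It shows that the coincidence between uselessness and simulability for UNCs does not extend to all leaky sources.

\section{Proofs of Achievability}\label{sec:ach}

\subsection{Proof of Theorem~\ref{thm:needle}}\label{sec:pf-needle}

Draw $(S_1,\dots,S_N)$ from $Q_0$, and let $L_i\triangleq P_1(S_i)/P_0(S_i)$. The $L_i$ are independent and non-negative with mean $1$, and $L_i$ is the density of $Q_i$ with respect to $Q_0$. Therefore,
\begin{align*}
\tau_{\max}(\Lambda)&=\E\big[\max_iL_i\big],\\
1-\tau(\bar Q,Q_0)&=\frac1{2N}\,\E\Big|\sum_i(L_i-1)\Big|.
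\end{align*}
Let $(L_i')$ be an independent copy of $(L_i)$, and let $(\sigma_i)$ be independent uniform signs. Then
\begin{align*}
\E\Big|\sum_i(L_i-1)\Big|
&\leq\E\Big|\sum_i\sigma_i(L_i-L_i')\Big|\\
&\leq2\,\E\Big[\Big(\sum_iL_i^2\Big)^{1/2}\Big]\\
&\leq2\,\E\Big[\Big(\max_iL_i\Big)^{1/2}\Big(\sum_iL_i\Big)^{1/2}\Big]\\
&\leq2\sqrt{N\tau_{\max}(\Lambda)}.
\end{align*}
The first step uses Jensen's inequality and the symmetry of $L_i-L_i'$. The second uses the triangle inequality and the second moment over the signs. The last is the Cauchy--Schwarz inequality. This proves \eqref{eq:needle}. Finally, $\E[\max_iL_i]\leq(\E[\sum_iL_i^r])^{1/r}$ gives \eqref{eq:renyi}. \qed

\subsection{Proof of Proposition~\ref{prop:distill}}\label{sec:pf-distill}

Start from a concealed pair with error probability $\epsilon$, and let $\omega\triangleq\epsilon/(1-\epsilon)$. By \eqref{eq:concealed}, we have $\omega<1$, and $W_1\ll W_0$ for each leakage channel $W$.

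\textbf{Step 1 (Repetition):} Generate $n$ independent pairs $(U_i,V_i)$. Alice sends $U_1\oplus U_i$ for $2\leq i\leq n$. Bob aborts unless these bits equal $V_1\oplus V_i$ for all $i$. The new pair is $(U_1,V_1)$.

There is no abort exactly when $E_1=\dots=E_n$. In that case, the message is a function of either party's own bits. So the new pair has error probability $\epsilon_n=\omega^n/(1+\omega^n)$, and its leakage channels have rows $P_0=W_0^{\otimes n}$ and $P_1=W_1^{\otimes n}$, for $W\in\{W^{\sA},W^{\sB}\}$.

\textbf{Step 2 (Parity):} Let $N\triangleq\lfloor\eta\,\omega^{-n}\rfloor$, where $n$ is large enough that $N\geq\eta\,\omega^{-n}/2$. Generate $N$ independent pairs by Step 1. Each party outputs the parity of its $N$ bits.

The new error is the parity of $N$ independent errors, so its probability is positive and at most $N\epsilon_n\leq\eta$. Moreover,
\begin{align*}
\P(\text{no error}\mid\text{even})&\geq(1-\epsilon_n)^N\geq1-\eta,\\
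\P(\text{one error}\mid\text{odd})&\geq\frac{N\epsilon_n(1-\epsilon_n)^{N-1}}{N\epsilon_n}\geq1-\eta.
\end{align*}
Given no error, the view has law $Q_0$. Given exactly one error, it has law $\bar Q$. So the new leakage channel $W'$ satisfies $W_0'\geq(1-\eta)Q_0$ and $W_1'\geq(1-\eta)\bar Q$ entry-wise, and hence
\begin{equation}\label{eq:parity}
\tau(W')\geq(1-\eta)\,\tau(\bar Q,Q_0).
\end{equation}

\textbf{Step 3 (Choice of $n$):} Define
\begin{equation*}
h(r)\triangleq\omega^{r-1}\sum_sW_0(s)\Big(\frac{W_1(s)}{W_0(s)}\Big)^r.
\end{equation*}
Then $h(1)=1$, and $h'(1)=D(W_1\|W_0)+\log\omega<0$ by \eqref{eq:concealed}. Fix $r>1$ with $h(r)<1$. By \eqref{eq:renyi},
\begin{equation*}
\Big(\frac{\tau_{\max}(\Lambda)}{N}\Big)^r\leq\Big(\frac2\eta\Big)^{r-1}h(r)^n,
\end{equation*}
which tends to $0$ as $n\to\infty$. By \eqref{eq:needle}, for all large $n$ we have $\tau(\bar Q,Q_0)\geq1-\eta$ for both parties. Then \eqref{eq:parity} gives $\tau(W')\geq1-2\eta$. \qed

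\subsection{Proof of Proposition~\ref{prop:ot}}\label{sec:pf-ot}

It is convenient to work with a symmetric primitive. In an \emph{AND protocol}, Alice and Bob have input bits $x$ and $y$, and they compute output bits $a$ and $b$ from their own data. Its error is $e\triangleq a\oplus b\oplus xy$. Let $G_{\sA}$ and $G_{\sB}$ be the views. We call the protocol $(\eta_{\sA},\eta_{\sB},\eta_e)$-\emph{weak} if:
\begin{enumerate}
\item For each $x$, the channel $y\mapsto(G_{\sA},e)$ has $\tau\geq1-\eta_{\sA}$.
\item For each $y$, the channel $x\mapsto(G_{\sB},e)$ has $\tau\geq1-\eta_{\sB}$.
\item For each $(x,y)$, we have $\P(e=1)\leq\eta_e$.
\end{enumerate}
As in \cite{Wul07}, privacy is required to hold even if the cheater is told $e$.

\begin{lemma}[Weak AND]\label{lem:weak}
Given a noisy pair with $\epsilon\leq\eta<1/2$ and $\tau(W^{\sA}),\tau(W^{\sB})\geq1-2\eta$, one trial followed by two messages gives an $(8\eta,8\eta,\eta)$-weak AND protocol.
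\end{lemma}

\begin{proof}
The trial generates four independent pairs, and Alice sends $U_1\oplus U_2$ and $U_3\oplus U_4$. Bob computes $C\triangleq E_1\oplus E_2$ and $E_3\oplus E_4$, and aborts if they are equal. Otherwise, let
\begin{equation*}
e\triangleq E_{1+2C},\qquad F\triangleq E_{3-2C}.
\end{equation*}
The eight possible error patterns correspond bijectively to the values of $(C,e,F)$. The probability of a pattern is proportional to $\epsilon^2$ if $e=1$ and to $(1-\epsilon)^2$ if $e=0$. Hence $C$, $e$, and $F$ are independent, $C$ and $F$ are uniform, and
\begin{equation*}
\P(e=1)=\frac{\epsilon^2}{\epsilon^2+(1-\epsilon)^2}\leq\epsilon.
\end{equation*}

Now Alice sends $u\triangleq x\oplus U_1\oplus U_3$, and Bob sends $v\triangleq y\oplus C$. They output
\begin{equation*}
a\triangleq U_1\oplus xv,\qquad b\triangleq V_{1+2C}\oplus uC.
\end{equation*}
Expanding gives $a\oplus b=xy\oplus U_{1+2C}\oplus V_{1+2C}$, so the error is indeed $e$.

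Let $S_{\sA}$ and $S_{\sB}$ be the parties' views of the four pairs. By Lemma~\ref{lem:calculus}, the channel from the eight patterns to either of these has $\tau\geq(1-2\eta)^4\geq1-8\eta$. When this channel is erased, its output is independent of $(C,e,F)$.

The pair $(G_{\sA},e)$ is a function of $(x,S_{\sA},y\oplus C,e)$. Given erasure, the law of this tuple does not depend on $y$, because $C$ is uniform and independent of $e$. For Bob, Alice's three messages are
\begin{equation*}
V_1\oplus V_2\oplus C,\quad V_3\oplus V_4\oplus C\oplus1,\quad V_1\oplus V_3\oplus e\oplus x\oplus F.
\end{equation*}
So $(G_{\sB},e)$ is a function of $(y,S_{\sB},C,e,x\oplus F)$. Given erasure, the law of this tuple does not depend on $x$. Parts 1 and 3 of Lemma~\ref{lem:calculus} finish the proof.
\end{proof}

\begin{lemma}[Amplification]\label{lem:amp}
Twelve independent runs of an $(\eta,\eta,\eta)$-weak AND protocol give a $(48\eta^2,48\eta^2,48\eta^2)$-weak one.
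\end{lemma}

\begin{proof}
We give three transformations of an $(\eta_{\sA},\eta_{\sB},\eta_e)$-weak protocol.

\textbf{Splitting $x$:} Alice writes $x=x_1\oplus x_2$ with $x_1$ uniform. The parties run the protocol on $(x_1,y)$ and $(x_2,y)$, and each adds its two outputs. The error is $e_1\oplus e_2$. For each $x_1$, Alice's channel has $\tau\geq(1-\eta_{\sA})^2$ by tensorization, and averaging over $x_1$ preserves this bound. For Bob, erase the two runs independently, each with probability $1-\eta_{\sB}$. If at least one is erased, his view and the errors depend on at most one of $x_1,x_2$, which is uniform for every $x$. So the result is $(2\eta_{\sA},\eta_{\sB}^2,2\eta_e)$-weak.

\textbf{Splitting $y$:} By symmetry, this gives an $(\eta_{\sA}^2,2\eta_{\sB},2\eta_e)$-weak protocol.

\textbf{Majority:} Run the protocol three times on $(x,y)$. Alice outputs $a_1$, and sends $a_1\oplus a_2$ and $a_1\oplus a_3$. Bob outputs the majority of the three bits
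\begin{equation*}
b_i\oplus a_1\oplus a_i=a_1\oplus xy\oplus e_i.
\end{equation*}
The error is the majority of the independent errors $e_1,e_2,e_3$. The new messages are functions of Alice's view. Since $a_1\oplus a_i=b_1\oplus b_i\oplus e_1\oplus e_i$, they are also functions of Bob's three views and the three errors. By tensorization, the result is $(3\eta_{\sA},3\eta_{\sB},3\eta_e^2)$-weak.

Applying the three transformations in this order turns $(\eta,\eta,\eta)$ into $(2\eta,\eta^2,2\eta)$, then $(4\eta^2,2\eta^2,4\eta)$, and then $(12\eta^2,6\eta^2,48\eta^2)$.
\end{proof}

We now prove the proposition. Lemma~\ref{lem:weak} gives an AND protocol with all three parameters at most $0.008<1/96$. Apply Lemma~\ref{lem:amp} recursively $j\triangleq\lceil\log_2k\rceil$ times. The parameters become at most $2^{-2^j}/48\leq2^{-k}/48$, and the protocol needs $K\triangleq12^j=O(k^{3.6})$ successful trials.

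One trial has constant cost and succeeds with a constant probability $\pi>0$. Before using their inputs, the parties run $\lceil(2K+8k)/\pi\rceil$ trials and keep the first $K$ successes. By the Chernoff bound, there are too few successes with probability at most $\exp(-k)$, in which case they stop. Given the public pattern of aborts, the unused trials are independent of everything else, so they do not affect privacy.

To perform OT, run the AND protocol on $x=m_0\oplus m_1$ and $y=c$. Alice sends $a\oplus m_0$, and Bob outputs
\begin{equation*}
a\oplus m_0\oplus b=m_c\oplus e.
\end{equation*}
This fails with probability at most $2^{-k}/48+\exp(-k)\leq2^{-k}$. Alice's view is a function of $G_{\sA}$ and her input. The last message equals $m_c\oplus e\oplus b$, so Bob's view is a function of $(G_{\sB},e,m_c)$. For fixed $c$ and $m_c$, changing $m_{1-c}$ only changes $x$. Both privacy conditions now follow from $\tau(P,Q)=1-\|P-Q\|_{\TV}$. \qed

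\subsection{Proof of Theorem~\ref{thm:cs}}\label{sec:pf-cs}

By Propositions~\ref{prop:distill} and~\ref{prop:ot}, it suffices to construct a concealed noisy pair.

We first rewrite \eqref{eq:concealed}. For a view $S$, let $M\triangleq\E[(-1)^E|S]$, and suppose that $|M|<1$. Bayes' rule gives
\begin{equation*}
W_1(S)=P_S(S)\frac{1-M}{2\epsilon},\qquad
\frac{W_1(S)}{W_0(S)}=\frac{1-M}{1+M}\cdot\frac{1-\epsilon}{\epsilon}.
\end{equation*}
Therefore,
\begin{equation}\label{eq:artanh}
D(W_1\|W_0)-\log\frac{1-\epsilon}{\epsilon}=-\frac1\epsilon\,\E\big[(1-M)\artanh M\big].
\end{equation}

Let $\hat f\triangleq\E[f(X)|Y,B]$, $\hat g\triangleq\E[g(Y)|X,A]$, and $\theta\triangleq\E[f(X)g(Y)]$. We have $\theta=\E[f(X)\hat g]=\E[\hat fg(Y)]$ and $\theta>0$, so neither $\hat f$ nor $\hat g$ is almost surely zero. Multiplying $f$ and dividing $g$ by the same positive constant, we may assume that $\|\hat f\|_2=\|\hat g\|_2$. Then \eqref{eq:cs} says that $\theta>\|\hat f\|_2^2=\|\hat g\|_2^2$.

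For small $t>0$, the parties take one sample and use private coins to draw bits with
\begin{equation*}
\E[(-1)^U|X]=tf(X),\qquad\E[(-1)^V|Y]=tg(Y).
\end{equation*}
Alice's view is $(X,A,U)$, for which $M=(-1)^Ut\hat g$. Since $\artanh$ is odd and the alphabets are finite,
\begin{align*}
\E[\artanh M]&=\E[tf(X)\artanh(t\hat g)]=t^2\theta+O(t^4),\\
\E[M\artanh M]&=t^2\|\hat g\|_2^2+O(t^4).
\end{align*}
So \eqref{eq:artanh} is negative for all small $t$. The same calculation applies to Bob, and the pair is concealed. \qed

\section{Proofs of Converses and Thresholds}\label{sec:conv}

\subsection{Proof of Theorem~\ref{thm:char}}\label{sec:pf-char}

Clearly, statement 1 implies statement 2. For statement 3, note that a sample of a reweighted power is the outcome of a trial: Alice continues with probability $w_{\sA}(X^m)$, and Bob continues with probability $w_{\sB}(Y^m)$. The proof of Theorem~\ref{thm:cs} then produces a concealed pair, which gives statement 1.

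Now suppose that statement 3 fails. Consider any protocol with $m$ samples and transcript $T$. Run it on independent uniform inputs, which we count among the private coins $R_{\sA}$ and $R_{\sB}$. We claim that for any functions $\varphi=\varphi(X^m,R_{\sA},T)$ and $\psi=\psi(Y^m,R_{\sB},T)$,
\begin{equation}\label{eq:protocol}
\E[\varphi\psi]\leq\|\E[\varphi|G_{\sB}]\|_2\,\|\E[\psi|G_{\sA}]\|_2,
\end{equation}
where $G_{\sA}$ and $G_{\sB}$ are the views.

Indeed, the indicator of $\{T=t\}$ is a function of $(X^m,R_{\sA})$ times a function of $(Y^m,R_{\sB})$. So, given $T=t$, the samples form a reweighted power. Given also the samples, the two sets of coins are independent, with laws depending only on $X^m$ and $Y^m$, respectively. Let $f_t\triangleq\E[\varphi|X^m,T=t]$ and $g_t\triangleq\E[\psi|Y^m,T=t]$. On $\{T=t\}$, we then have
\begin{align*}
\E[\varphi\psi|T=t]&=\E[f_tg_t|T=t],\\
\E[\varphi|G_{\sB}]&=\E[f_t|Y^m,B^m,T=t],\\
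\E[\psi|G_{\sA}]&=\E[g_t|X^m,A^m,T=t].
\end{align*}
Since \eqref{eq:cs} fails for every reweighted power, \eqref{eq:protocol} holds conditionally on each $t$. The Cauchy--Schwarz inequality over $t$ proves the claim.

Suppose the protocol is $\lambda$-secure, and let $\hat m$ be Bob's output. Take $\varphi=(-1)^{m_0}$. Take $\psi=(-1)^{\hat m}$ if $c=0$, and $\psi=0$ if $c=1$. Correctness gives $\E[\varphi\psi]\geq(1-2\lambda)/2$.

Bob's view contains $c$. Given $c=1$, the mean of $|\E[\varphi|G_{\sB}]|$ is the TV distance between the laws of $G_{\sB}$ under $m_0=0$ and $m_0=1$, which is at most $\lambda$. Hence
\begin{equation*}
\|\E[\varphi|G_{\sB}]\|_2^2\leq\frac{1+\lambda}{2}.
\end{equation*}
Similarly, $\Delta\triangleq\E[(-1)^c|G_{\sA}]$ satisfies $\E[\Delta]=0$ and $\E[\Delta^2]\leq\E|\Delta|\leq\lambda$. Since $|\E[\psi|G_{\sA}]|\leq(1+\Delta)/2$, we get
\begin{equation*}
\|\E[\psi|G_{\sA}]\|_2^2\leq\frac{1+\lambda}{4}.
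\end{equation*}
Thus \eqref{eq:protocol} gives $\sqrt2\,(1-2\lambda)\leq1+\lambda$. This is false for $\lambda=1/10$, so statement 2 fails. \qed

\subsection{Proof of Proposition~\ref{prop:converse}}\label{sec:pf-converse}

The order $\succeq$ is preserved by tensor products. To see this, replace one factor at a time, say the $i$th. Condition on the outputs of all the other factors. The $i$th output depends on the input vector only through its $i$th coordinate. So we may replace $\phi$ by its conditional expectation given that coordinate, and apply the definition of $\succeq$ under the conditional law.

Now fix a reweighted power, and generate $Z^m$ from $(X^m,Y^m)$ by the memoryless channel $P_{Z|X,Y}$. Because the weight factorizes, $X^m$ and $Y^m$ remain independent given $Z^m$. Hence, for any $f=f(X^m)$ and $g=g(Y^m)$,
\begin{equation*}
\E[fg]\leq\|\E[f|Z^m]\|_2\,\|\E[g|Z^m]\|_2.
\end{equation*}
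Given $X^m=x^m$, the channels from $Y^m$ to $A^m$ and to $Z^m$ are tensor products of the channels in \eqref{eq:ln}. Therefore,
\begin{equation*}
\|\E[g|Z^m]\|_2\leq\|\E[g|X^m,Z^m]\|_2\leq\|\E[g|X^m,A^m]\|_2.
\end{equation*}
Likewise, $\|\E[f|Z^m]\|_2\leq\|\E[f|Y^m,B^m]\|_2$. So \eqref{eq:cs} fails for every reweighted power, and Theorem~\ref{thm:char} applies. \qed

\subsection{Proofs of Theorems~\ref{thm:passive} and~\ref{thm:active}}\label{sec:pf-unc}

\begin{proof}[Proof of Theorem~\ref{thm:passive}]
We have $\E[XY]=\rho$, $\E[Y|X,A]=\alpha A$, and $\E[X|Y,B]=\beta B$. If $\rho>\alpha\beta$, then \eqref{eq:cs} holds with $f$ and $g$ equal to the identity, so the source yields OT.

If $\rho\leq\alpha\beta$, let $X\xrightarrow{\beta}Z\xrightarrow{\rho/\beta}Y$. Then $(X,Y,Z)$ has the same law as $(X,Y,B)$, which gives the second relation in \eqref{eq:ln}. We may also realize the laws of $(X,Y,Z)$ and $(X,Y,A)$ together through
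\begin{equation*}
X\xrightarrow{\beta}Z\xrightarrow{\rho/(\alpha\beta)}A\xrightarrow{\alpha}Y.
\end{equation*}
Here $Z$ is independent of $Y$ given $(X,A)$, which gives the first relation by degradation. Proposition~\ref{prop:converse} rules out OT.
\end{proof}

When $\alpha=\beta$, the bits $X$ and $Y$ themselves form a concealed pair. Indeed, Alice's view has $M=\alpha XA$, so
\begin{equation*}
\E[(1-M)\artanh M]=\Big(\frac\rho\alpha-\alpha\Big)\artanh\alpha>0,
\end{equation*}
and the same holds for Bob. In this case, the protocol needs only fair coins.

\begin{proof}[Proof of Theorem~\ref{thm:active}]
First let $\gamma_{\sA}=\gamma_{\sB}=\gamma$ and $\delta<2\gamma(1-\gamma)$. If $\gamma=\delta$, we decrease $\gamma$ slightly, which only strengthens the adversary. Alice feeds uniform bits into the PassiveUNC, and the parties run the protocol of Theorem~\ref{thm:passive}. This protocol is secure in the simulation-based sense. The simulator for Alice runs it with $c=0$, and the simulator for Bob runs it with $m_{1-c}=0$. Both are efficient, and by Definition~\ref{def:ot} the simulation error is at most $2\cdot2^{-k}$. Lemma~\ref{lem:compiler} gives actively secure OT.

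Next let $\rho>\alpha\beta$ with $\alpha>\beta$. We describe a BSC by its correlation, which is one minus twice its crossover probability. An honest Bob multiplies each received sign by an independent sign with mean $\beta/\alpha$. Let $\rho'\triangleq\rho\beta/\alpha$. Whenever Bob is honest, the end-to-end correlation lies in $[\rho',\beta]$. A corrupted Bob obtains a correlation in $[\rho,\beta]\subseteq[\rho',\beta]$. So the parties have realized a UNC with correlation interval $[\rho',\beta]$. It is non-trivial because $\rho'>\beta^2$, and the first case applies. If $\alpha<\beta$, Alice instead multiplies each input by a sign with mean $\alpha/\beta$. This realizes the UNC with interval $[\rho\alpha/\beta,\alpha]$, which is again non-trivial.

Finally, let $\rho\leq\alpha\beta$. We follow the argument of \cite{DKS99}. Alice multiplies her input by a sign with mean $\rho/\alpha$ and sends the result in the clear. Bob multiplies it by a sign with mean $\alpha$. The honest parties obtain correlation $\rho$, a corrupted Alice obtains $\alpha$, and a corrupted Bob obtains $\rho/\alpha\in[\rho,\beta]$. All three values are permitted, so a noiseless channel realizes the active UNC. Since OT is impossible over a noiseless channel, it is impossible here.
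\end{proof}

\subsection{Proofs of Theorem~\ref{thm:erasure} and Proposition~\ref{prop:bound}}\label{sec:pf-erasure}

\begin{proof}[Proof of Theorem~\ref{thm:erasure}]
In this model, define
\begin{align*}
\alpha^2&\triangleq\|\E[Y|X,A]\|_2^2=p+(1-p)\rho^2,\\
\beta^2&\triangleq\|\E[X|Y,B]\|_2^2=q+(1-q)\rho^2,
\end{align*}
with $\alpha,\beta>0$. Expanding gives
\begin{equation*}
\rho^2-\alpha^2\beta^2=(1-\rho^2)\big(\rho^2(1-p)(1-q)-pq\big).
\end{equation*}
So the stated condition is $\rho>\alpha\beta$, and it is sufficient by Theorem~\ref{thm:cs}.

Suppose $\rho\leq\alpha\beta$. Let $X\xrightarrow{\beta}Z\xrightarrow{\nu}Y$ with $\nu\triangleq\rho/\beta\leq\alpha$. Then
\begin{equation*}
P_{Z|X,Y}(z|x,y)=\frac{(1+\beta xz)(1+\nu yz)}{2(1+\rho xy)}.
\end{equation*}
Fix $x$, and let $R_+$ and $R_-$ be the rows for $y=1$ and $y=-1$. Summing over $z$ gives
\begin{equation*}
\Big(\sum_z\sqrt{R_+(z)R_-(z)}\Big)^2=\frac{1-\nu^2}{1-\rho^2}\geq1-p.
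\end{equation*}
Give the input $y$ any prior $(\pi,1-\pi)$ with $0<\pi<1$. For any non-constant function of $y$, the fraction of its variance explained by $Z$ is
\begin{equation*}
1-\sum_z\frac{R_+(z)R_-(z)}{\pi R_+(z)+(1-\pi)R_-(z)}\leq p,
\end{equation*}
by the Cauchy--Schwarz inequality and the preceding display. The fraction explained by $A$ is exactly $p$. This proves the first relation in \eqref{eq:ln}. The second follows in the same way from $(1-\beta^2)/(1-\rho^2)=1-q$. Proposition~\ref{prop:converse} rules out OT.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Let $Z$ witness simulability. For a fixed $z$, let $r_1,r_2,s_1,s_2$ be the values of $P_{Z|X,Y}(z|x,y)$ at $(x,y)=(1,1)$, $(-1,-1)$, $(1,-1)$, $(-1,1)$, respectively. Conditional independence gives $r_1r_2=\kappa^2s_1s_2$, where $\kappa\triangleq(1-\rho)/(1+\rho)$. We claim that
\begin{equation}\label{eq:four}
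\sum_{i,j\in\{1,2\}}\min\{r_i,s_j\}\leq(1+\kappa^2)(s_1+s_2).
\end{equation}

If $s_1s_2=0$, then $r_1r_2=0$. At most one term on the left is then non-zero, and \eqref{eq:four} holds. Otherwise, let $t_{ij}\triangleq\min\{r_i/s_j,1\}$. For numbers $t,t'\in[0,1]$, we have $t+t'\leq1+tt'$. Hence $t_{11}+t_{22}$ and $t_{12}+t_{21}$ are each at most $1+\kappa^2$. The left side of \eqref{eq:four} equals
\begin{equation*}
s_1(t_{11}+t_{21})+s_2(t_{12}+t_{22}),
\end{equation*}
and the larger $s_j$ has the smaller coefficient. Replacing both coefficients by their average can therefore only increase the sum. That average is at most $1+\kappa^2$, which proves \eqref{eq:four}.

Now sum \eqref{eq:four} over $z$. The right side becomes $2(1+\kappa^2)$. The left side becomes the sum of the Doeblin coefficients of the four channels $P_{Z|X=\pm1,Y}$ and $P_{Z|X,Y=\pm1}$. These are degraded versions of erasure channels, so by Lemma~\ref{lem:calculus} the sum is at least $2(1-p)+2(1-q)$. Thus $p+q\geq1-\kappa^2=4\rho/(1+\rho)^2$. The second assertion follows from this bound and Theorem~\ref{thm:erasure}.
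\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that every non-trivial unfair noisy channel yields oblivious transfer. The main step converts a bound on a max-Doeblin coefficient, which says that an error cannot be located, into a bound on a Doeblin coefficient, which says that the error is erased from the cheater's view. The same step gives a sufficient condition for arbitrary leaky sources, and this condition is sharp for both unfair channels and erasure leakage on a BSC.

Several questions remain. Our protocol establishes feasibility only, and the OT capacity of an unfair noisy channel is not determined here. We do not know whether the condition in Theorem~\ref{thm:char} has a single-letter form, or whether it is decidable. It would also be interesting to use this condition to find the exact amplification threshold for the weak OT of \cite{DKS99,Wul07}.

\end{document}
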